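# Riesz energy with a power-law external field: when is the equilibrium support of lower dimension?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Riesz $s$-equilibrium measure in $\mathbb R^d$ for the field $\frac\gamma\alpha\|x\|^\alpha$. When $d-s\ge6$ is an even integer, we determine exactly when its support has dimension less than $d$. Below the known threshold $\alpha_{s,d}$ for spherical support, this happens if and only if an explicit series has a zero in $(0,1)$. The smallest zero is then the limiting ratio of the radii of the spheres that carry the measure. This gives a second sharp threshold, which differs from $\alpha_{s,d}$ if and only if $\alpha_{s,d}<1$. For all real $s<d-4$ we give sufficient conditions for each alternative. The proofs combine a logarithmic change of variable with zero counting.

## 1. Introduction

### 1.1. Background

Let $d\ge2$ and $-2<s<d$. Put $K_s(x)=\frac1s\|x\|^{-s}$ for $s\neq0$ and $K_0(x)=-\log\|x\|$. Write $U^\mu=K_s*\mu$ and $I_s(\mu)=\int U^\mu\,d\mu$, and let $\sigma_R$ be the uniform probability measure on $\{\|x\|=R\}$. We consider the field
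$$V(x)=\frac\gamma\alpha\|x\|^\alpha,\qquad \gamma>0,\quad\alpha>\max\{0,-s\},$$
and call such $\alpha$ *admissible*.

The form $I_s$ is strictly positive definite on compactly supported signed measures of finite energy and total mass zero. The functional $I_s(\mu)+2\int V\,d\mu$ has a unique minimizer $\mu_{\rm eq}$ among probability measures, which is radial and compactly supported. It is characterized by the Frostman conditions: for some constant $C_0$,
$$U^{\mu_{\rm eq}}+V\ge C_0\ \text{ quasi-everywhere},\qquad U^{\mu_{\rm eq}}+V\le C_0\ \text{ on }\operatorname{supp}\mu_{\rm eq}.$$
See [2, Chapter 4] and [5, Section 1.1].

Chafaï, Matzke, Saff, Vu and Womersley [5, Theorem 1.2] proved that, for $s<d-3$, the support is a sphere if and only if $\alpha\ge\alpha_{s,d}$. For $s<d-4$ their threshold is
$$\alpha_{s,d}=\frac{s\,c_{s,d}}{2(1-c_{s,d})},\qquad c_{s,d}=\frac{\Gamma(\frac d2)\Gamma(d-s-1)}{\Gamma(\frac{d-s}2)\Gamma(d-\frac s2-1)},$$
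extended by continuity to $s=0$. They ask in [5, Section 1.3] whether the dimension of the support can drop for any other parameters, and note that the known cases suggest it cannot.

### 1.2. Main results

For $\|x\|=r$, let $P(r)=U^{\sigma_1}(0)-U^{\sigma_1}(x)$. This is an explicit hypergeometric function; see (A.1). Define
$$\Psi(q)=\sum_{n\in\mathbb Z}q^{-\alpha n}\big(q^nP'(q^n)-\alpha P(q^n)\big),\qquad 0<q<1 .$$
The equation $\Psi(q)=0$ expresses the balance of forces on spheres of radii $q^n$ with charges proportional to $q^{n(\alpha+s)}$. Since $\Psi(0+)=P(1)(\alpha_{s,d}-\alpha)$, the threshold of [5] corresponds to $q=0$.

**Theorem 1.1 (Exact criterion for dimension reduction).** *Let $d-s\ge6$ be an even integer, with $s>-2$, and let $\alpha<\alpha_{s,d}$ be admissible. Then*
$$\mu_{\rm eq}=\sum_{n\ge1}M_n\sigma_{R_n}+A\,\|x\|^{\alpha+s-d}\,\mathbf 1_{\{\|x\|<R_\infty\}}\,dx,$$
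*where $A,M_n>0$, $R_n\downarrow R_\infty\ge0$, and the ratios $R_{n+1}/R_n$ are strictly increasing.*

1. *If $\Psi$ has a zero in $(0,1)$, then $R_\infty=0$. With $q_*$ the smallest zero, $R_{n+1}/R_n\to q_*$ and $M_{n+1}/M_n\to q_*^{\alpha+s}$.*
2. *If $\Psi$ has no zero in $(0,1)$, then $R_\infty>0$.*
3. *There is $\alpha^*_{s,d}\in[\max\{0,-s\},\alpha_{s,d}]$ such that the first case occurs exactly when $\alpha\ge\alpha^*_{s,d}$.*

Together with [5], this shows that for every admissible $\alpha$,
$$\dim_H\operatorname{supp}\mu_{\rm eq}=\begin{cases}d-1,&\alpha\ge\alpha^*_{s,d},\\ d,&\alpha<\alpha^*_{s,d}.\end{cases}$$

**Theorem 1.2 (Position of the second threshold).** *Let $d-s\ge6$ be an even integer, with $s>-2$. Then $\alpha^*_{s,d}<\alpha_{s,d}$ if and only if $\alpha_{s,d}<1$. Moreover, for each fixed integer $s\ge3$,*
$$\alpha^*_{s,d}\to\max\{0,\,2-s/2\}\qquad\text{as } d\to\infty\text{ with } d-s \text{ even}.$$

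By formula (2.8) below, $\alpha_{s,d}\ge1$ for all these kernels when $d\le13$, so a single sphere is then their only form of dimension reduction. This fails for $d=14$, where $\alpha_{6,14}=15/16$.

**Theorem 1.3 (General Riesz parameter).** *Let $-2<s<d-4$, and let $\alpha$ be admissible.*

(a) *Suppose that $s+2\alpha\le2$, or that $s+2\alpha\le4$ and $\alpha\le1$. Then $\operatorname{supp}\mu_{\rm eq}$ contains a ball centered at the origin.*

(b) *Suppose that $\alpha_{s,d}<1$. For all $\alpha<\alpha_{s,d}$ close enough to $\alpha_{s,d}$, the support consists of the origin and infinitely many spheres, whose radii satisfy $\sup_n R_{n+1}/R_n<1$. If $\alpha_{s,d}\le\frac14$, this holds for every admissible $\alpha<\alpha_{s,d}$.*

As $d\to\infty$ we have $\alpha_{s,d}\to\frac{s/2}{2^{s/2}-1}$. So for each real $s\ge9$ and all large $d$, the dimension drops for every $\alpha>0$.

We expect the criterion of Theorem 1.1 to hold for all real $s<d-4$, but we do not prove this. Our zero counting requires $d-s$ to be even, and for other $s$ Theorem 1.3 leaves a range of parameters undecided.

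### 1.3. Connection to other works

For $s=d-2$ the support is always a ball; see [9] and [6, Section 2]. For $s=d-4$, Chafaï, Saff and Womersley [6] showed that the dimension drops exactly when $\alpha\ge2$. They also identified the density in the interior of the support for all even $d-s$. Theorem 1.1 settles the remaining even values. Explicit measures on balls for $s\ge d-2$ are found in [3]. Dimension reduction on polytopes is studied in [8], and fractal minimizers for other interactions in [4].

Several of our tools come from elsewhere. Contact points accumulating at the end of a contact interval appear in Robbins's example from optimal control [12]. The variation diminishing property is due to Schoenberg [13]; see also [7]. The comparison in Section 2.3 is in the spirit of zero counting for monosplines [10]. Appendix B adapts the energy method for compact supports [1] to a nonlocal operator, using De Giorgi's iteration.

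## 2. Proofs

### 2.1. Notation for proofs

From now on $-2<s<d-4$. Put
$$a=\frac s2,\qquad b=\frac\alpha2,\qquad b_0=\frac{\alpha_{s,d}}2,\qquad m=\frac{d-s}2>2,\qquad \lambda=\|x\|^2=e^t,$$
and $w(\lambda)=P(\sqrt\lambda)$. We always have $\max\{0,-a\}<b<1$. Let
$$G(t)=C_Ge^{-bt}w(e^t),\qquad \int_{\mathbb R}G=1 .$$
By Lemma A.1, $G$ is positive and has a single critical point, and $G'(0)$ has the sign of $b_0-b$. Also,
$$\widehat G(\xi)=\int G(t)e^{-i\xi t}dt=\frac{\mathcal M(b+i\xi)}{\mathcal M(b)},\qquad \mathcal M(z)=\frac{\Gamma(1-z)\Gamma(a+z)}{z\,\Gamma(m-z)\Gamma(a+m+z)}.\tag{2.1}$$
This function is analytic and $O(|\xi|^{-2m})$ in a strip around $\mathbb R$. Hence $G\in C^3$, and $G,\dots,G'''$ decay exponentially.

With $\xi_n=2\pi n/T$, Poisson summation gives
$$F(T):=\sum_{n\in\mathbb Z}G'(nT)=-\frac2T\sum_{n\ge1}\xi_n\operatorname{Im}\widehat G(\xi_n).\tag{2.2}$$
Note that $F(T)=\frac12C_G\Psi(e^{-T/2})$.

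All measures on $\mathbb R$ below have uniformly bounded mass on unit intervals. To such a measure $\omega$, with support bounded above, we associate
$$\mu_\omega=\frac{C_G\gamma}\alpha\int e^{(a+b)t}\sigma_{e^{t/2}}\,d\omega(t).$$
This measure has finite mass and finite energy. By scaling,
$$U^{\mu_\omega}(0)-U^{\mu_\omega}(x)=V(x)\,(G*\omega)(t).\tag{2.3}$$

A *steady state* is a nonzero measure $p\ge0$ on $\mathbb R$ such that
$$u:=1-G*p\ge0\ \text{ on }\mathbb R,\qquad u=0\ \text{ on }\operatorname{supp}p .$$
Then also $u'=0$ on $\operatorname{supp}p$. Lebesgue measure is a steady state. Any sequence of translates of a steady state has a subsequence converging vaguely to a steady state or to zero, and the functions $u$ then converge in $C^2_{\rm loc}$.

**Lemma 2.1.** *Let $b<b_0$. Then $\mu_{\rm eq}=\mu_p$ for a steady state $p$ whose support is bounded above but not below. Every steady state with support bounded above is a translate of $p$.*

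*Proof.* Write $\mu_{\rm eq}=\int\sigma_{\sqrt y}\,d\nu(y)$ and $U=U^{\mu_{\rm eq}}$. By (A.1), $U$ is radially decreasing and $C^1$ away from the origin, and it tends to $U(0)\le\infty$ at the origin. So the Frostman conditions hold everywhere.

There is no atom at the origin. For $s\ge0$ it would have infinite energy. For $s<0$ it would give $U+V\le C_0-c\|x\|^{-s}+V<C_0$ for small $x\ne0$.

Suppose that $y_0=\min\operatorname{supp}\nu>0$, and put
$$W(\lambda)=U(0)-U(x)=\int y^{-a}w(\lambda/y)\,d\nu(y).\tag{2.4}$$
At $\lambda=y_0$ the Frostman conditions give $W\ge V$ and $\lambda W'=bV$. But $y_0/y\le1$ on the support, so Lemma A.1 gives $\lambda W'\ge b_0W$ there. This is a contradiction.

Thus the support accumulates at the origin and $U(0)=C_0$. The Frostman conditions now say that $W\le V$, with equality on the support. By (2.3), this is the definition of a steady state.

Conversely, a steady state with support bounded above has a translate $\tilde p$ for which $\mu_{\tilde p}$ has mass one. By (2.3), $\mu_{\tilde p}$ satisfies the Frostman conditions, so $\tilde p=p$. ∎

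From here on, $p$ and $u$ refer to the steady state of Lemma 2.1.

### 2.2. Proof of Theorem 1.3

**Part (a).** By Lemma A.1(iv), $-\xi\operatorname{Im}\widehat G(\xi)>0$ for $\xi\ne0$. Fourier inversion gives $G'(0)>0$, so $b<b_0$.

For small $\varepsilon>0$, the measure $p_\varepsilon=e^{\varepsilon t}p$ has mass $O(1/\varepsilon)$. Since $G'*p=0$ on $\operatorname{supp}p$,
$$\iint e^{\varepsilon(t-t')}G'(t-t')\,dp_\varepsilon(t)\,dp_\varepsilon(t')=0 .$$
We have $|e^{\varepsilon t}-1|\,|G'(t)|\le C\varepsilon e^{-c|t|}$, so removing the exponential factor changes the integral by $O(1)$. Therefore
$$\int\big(-\xi\operatorname{Im}\widehat G(\xi)\big)\,|\widehat{p_\varepsilon}(\xi)|^2\,d\xi=O(1).$$

Let $\widehat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. By Fatou's lemma, $\psi*p\in L^2$. This function is Lipschitz, so it tends to zero at $-\infty$. Hence every limit of translates of $p$ taken at $-\infty$ has Fourier transform supported at $0$, and is a multiple of Lebesgue measure. Being a steady state or zero, it equals $dt$ or $0$.

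So the only possible limit values of $u$ at $-\infty$ are $0$ and $1$. Since $u$ is continuous and has zeros tending to $-\infty$, it tends to $0$. Lemma B.1 now shows that $\operatorname{supp}p$ contains a half-line.

**Part (b).** Put
$$\Phi=\frac{w'}{w'(1)},\qquad \Lambda=\Phi(0),\qquad L=\int_0^1\Phi=\frac1{b_0},\qquad \rho=-\Phi'(1).$$
Suppose that we can find $\ell\in(0,1)$ such that $\beta:=\Lambda\ell^{1-b}$ satisfies
$$(1-\beta)\rho>1-b,\qquad (1-\beta)(L-\beta)>\frac{1-\ell^b}b.\tag{2.5}$$
Define
$$D(\lambda)=\int_\lambda^1\big((1-\beta)\Phi(y)+\beta-y^{b-1}\big)\,dy .$$
Then $D(1)=D'(1)=0$, and (2.5) gives $D''(1)>0$ and $D(\ell)>0$.

The sign of $D''(\lambda)$ is that of $(1-\beta)\lambda^{2-b}|\Phi'(\lambda)|-(1-b)$. By differentiating (A.1), we see that $\lambda^{2-b}|\Phi'|$ is increasing on $(0,1]$ if $m\le3$, and log-concave in $\log\lambda$ if $m\ge3$. So $\{D''>0\}$ is an interval ending at $1$. It follows that $D>0$ on $[\ell,1)$.

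Call $y_0\in\operatorname{supp}\nu\setminus\{0\}$ *good* if the points $y>y_0$ contribute at most a fraction $\beta$ of $W'(y_0)$ in (2.4). The largest point of the support is good. Given a good point, rescale so that $y_0=1$, $V=\lambda^b/b$ and $W'(1)=1$.

For $\lambda<1$, Lemma A.1(i) shows that $w'(\lambda/y)/w'(1/y)$ is at least $\Phi(\lambda)$ when $y\le1$, and lies in $[1,\Lambda]$ when $y\ge1$. Hence $W'\ge(1-\beta)\Phi+\beta$ on $(0,1)$, and so $V-W\ge D$ there. The next point $y_1$ of the support therefore satisfies $y_1<\ell$.

The points $y>y_1$ contribute at most $\Lambda$ to $W'(y_1)=y_1^{b-1}$. This is a fraction at most $\Lambda y_1^{1-b}\le\beta$, so $y_1$ is good. By induction, the support has the stated form.

It remains to satisfy (2.5). If $b=b_0<\frac12$, both inequalities hold for small $\ell$, because $\rho>1-b_0$ and $\beta=o(\ell^b)$. They persist for $b$ near $b_0$.

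Now let $\alpha_{s,d}\le\frac14$, so that $\Lambda\ge L\ge8$. With $\psi_0$ the digamma function, (A.1) gives
$$\log\Lambda=\int_0^{a+1}\big(\psi_0(2m-2+y)-\psi_0(m+y)\big)\,dy .$$
We use $1/x<\psi_0'(x)<1/(x-\frac12)$. The integrand is at least $\frac{m-2}{2(a+m)}$, and at most $\log\frac{2m-5/2}{m-1/2}\le\frac{\sqrt2\,(m-2)}{2m-3}$. Hence
$$\frac{(a+1)(m-2)}{2(a+m)}\le\log\Lambda\le\sqrt2\,\rho .$$
Choose $\ell$ so that $\beta=1/L$. Since $\rho\ge(\log8)/\sqrt2>8/7$, the first inequality in (2.5) holds.

For the second, Lemma A.1(ii) gives
$$\frac\Lambda L=\frac{w'(0)}{w(1)}=\frac{(m-1)(a+2b_0)}{a+m}\le1+\frac{(a+1)(m-2)}{a+m}\le1+2\log\Lambda .$$
So $Y=\log(\Lambda L)>2$ satisfies $e^Y\le L^2(1+2Y)$. For $L\ge8$ we have $e^{L-9/8}>L^2(2L-\frac54)$, and therefore $Y<L-\frac98$. Finally, $\ell=e^{-Y/(1-b)}$ and $1-e^{-y}\le y/(1+y/2)$, which give
$$\frac{1-\ell^b}b\le\frac{Y}{1-b+bY/2}\le Y<L-\frac98<(1-\beta)(L-\beta).\qquad∎$$

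### 2.3. Counting zeros

In the rest of Section 2, $m\ge3$ is an integer. Then (2.1) becomes
$$\widehat G(\xi)=\prod_{\kappa\in\mathcal K}\frac\kappa{\kappa+i\xi},\qquad \mathcal K=\{b-j\}_{j=0}^{m-1}\cup\{a+b+j\}_{j=0}^{m-1},\tag{2.6}$$
with repetitions counted. So $G$ is the convolution of $2m$ one-sided exponential densities $E_\kappa$. With $\mathcal A=\prod_\kappa(1+\partial_t/\kappa)$, the only bounded solution of $\mathcal Ah=\omega$ is $h=G*\omega$.

A signed measure $\omega$ *has $N\le\infty$ blocks* if it is carried by $N$ disjoint intervals $J_1,J_2,\dots$, listed from right to left, whose restrictions $\omega_k$ are nonzero and have constant, alternating signs $\epsilon_k$. Single points count as intervals. Endpoints may be moved across $\omega$-null sets.

A function *takes $n$ alternating values* if it is nonzero, with alternating signs, at $n$ ordered points. We use the variation diminishing property [13]: if $\omega$ has at most $N$ blocks, then its convolution with any nonempty selection of the $E_\kappa$ takes at most $N$ alternating values.

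Given a second steady state $\tilde p$, put
$$\omega=\tilde p-p,\qquad h=u-\tilde u=G*\omega,\qquad f(\lambda)=\lambda^bh(\log\lambda).$$
We identify $t$ with $\lambda=e^t$ when evaluating $f$, and derivatives of $f$ are taken in $\lambda$. We record three facts.

- $f\ge0$ on $\operatorname{supp}\tilde p$ and $f\le0$ on $\operatorname{supp}p$. In particular, each $J_k$ contains a point where $\epsilon_kf\ge0$.
- $f(0+)=0$, and $f',f''$ tend to zero at infinity.
- For $j=2,3$, $\lambda^{j-b}f^{(j)}$ is a nonzero multiple of the convolution of $\omega$ with all the $E_\kappa$ except $E_b,\dots,E_{b-j+1}$. So $f''$ and $f'''$ take at most $N$ alternating values if $\omega$ has $N$ blocks.

**Lemma 2.2.** *The function $f$ cannot vanish on an open interval if the part of $\omega$ to the right of that interval is nonzero and has finitely many blocks.*

*Proof.* Take a counterexample with the least number $N$ of blocks. Replace $h$ and $\omega$ by their restrictions to the right of the interval. We still have $\mathcal Ah=\omega$, and so $h=G*\omega$. Since $G>0$, we have $N\ge2$.

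Choose $y_k\in J_k$ with $\epsilon_kf(y_k)\ge0$ and $|\omega|([y_1,\infty))>0$. By minimality, $f\not\equiv0$ on $(y_{k+1},y_k)$ for $k<N$, so $\epsilon_kf'>0$ somewhere in that interval. Thus $f'$ takes $N-1$ alternating values.

Both $f'$ and $f''$ vanish near $0$ and at infinity. By the mean value theorem, $f''$ takes $N$ alternating values and $f'''$ takes $N+1$. This is impossible. ∎

**Lemma 2.3.** *Let $b<b_0$. There are $p_n>0$ and $t_n\downarrow t_\infty\ge-\infty$ such that*
$$p=\sum_{n\ge1}p_n\delta_{t_n}+\mathbf 1_{\{t<t_\infty\}}\,dt .$$

*Proof.* This is clear if $\operatorname{supp}p$ has no accumulation point. Otherwise let $t_\infty$ be the largest one.

Since $\mathcal Au=1-p$, we have $u\in C^{2m-2}$, and $u^{(2m-1)}$ has locally bounded variation. By Rolle's theorem, $u,\dots,u^{(2m-2)}$ vanish at $t_\infty$. So does the one-sided limit of $u^{(2m-1)}$ on any side from which the zeros accumulate. Hence $u^+=u\mathbf 1_{\{t>t_\infty\}}$ satisfies
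$$1-\mathcal Au^+=p\,\mathbf 1_{\{t>t_\infty\}}+\mathbf 1_{\{t<t_\infty\}}\,dt+c\,\delta_{t_\infty},$$
where $c=0$ if the zeros accumulate from the right, and $c=p(\{t_\infty\})$ otherwise.

The right side is a steady state whose support has the same maximum as that of $p$. By Lemma 2.1 it equals $p$. So $u=0$ to the left of $t_\infty$. Lemma 2.2, with $\tilde p=dt$, shows that there are infinitely many atoms to the right of $t_\infty$. In particular $c=0$. ∎

Put $t_0=+\infty$ and $T_n=t_n-t_{n+1}$. A *lattice* is a measure $c\sum_{j\in\mathbb Z}\delta_{t+jT}$.

**Lemma 2.4 (Comparison).** *Let $b<b_0$, and let $\tilde p$ be either a translate of $p$ to the right or a lattice steady state. Suppose that $t_n$ and $t^+$ are consecutive atoms of $\tilde p$, with $t_n<t^+<t_{n-1}$. Then*
$$\tilde p(\{t_n\})<p_n\qquad\text{and}\qquad\tilde p\big((t_{n+1},t_n)\big)>0.$$

*Proof.* For a translate, $\omega$ vanishes to the left of $t_\infty$ and its negative part is carried by $\{t_j\}$. For a lattice, its positive part is carried by the lattice. In both cases $\omega$ has $N\le\infty$ blocks, and $\epsilon_1=+1$. If $N=\infty$, infinitely many blocks have finite support.

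We first prove the following claim.

> (★) Let $y_k\in J_k$ and $y_{k+1}\in J_{k+1}$ satisfy $\epsilon_kf(y_k)\ge0$ and $\epsilon_{k+1}f(y_{k+1})\ge0$. If $J_k$ is the last block, take $y_{k+1}$ to be $\lambda=0$. If $k=1$, assume $\omega([y_1,\infty))>0$. Then $f$ has no double zero in $(y_{k+1},y_k)$.

Suppose that $\zeta$ is such a zero. Choose points $y_j$ with the same properties in the other blocks. By Lemma 2.2, $\epsilon_jf'>0$ at some point of each interval $(y_{j+1},y_j)$. For $j=k$ there is such a point on each side of $\zeta$, while $f'(\zeta)=0$. Starting from the value $0$ at infinity and moving left through all these points, including $\zeta$, the values of $f'$ alternately rise and fall.

If $N<\infty$, there are $N+2$ points besides infinity. Then $f''$ takes $N+2$ alternating values, which is impossible.

If $N=\infty$, we truncate. Fix $K\ge k+2$ such that $\omega_K$ has finite support. Put $\mu_j=\mu_{\omega_j}$ and $\mu^*=\sum_{j\ge K}\mu_j$. For $M>K$, let $\mu^M=\sum_{j=K}^Mc_j\mu_j$ minimize $I_s(\mu^*-\mu^M)$ among the real combinations with the same total mass as $\mu^*$.

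The minimum tends to zero as $M\to\infty$. Indeed, $\sum_{j\ge K}|\mu_j|$ has finite energy, so we may use the partial sums, with their mass corrected by a small multiple of $\mu_K$.

There is a Lagrange multiplier $C_M$ such that $e_M=U^{\mu^*-\mu^M}-C_M$ satisfies $\int e_M\,d\mu_j=0$ for $K\le j\le M$. For $x\ne0$, the value $e_M(x)$ is the mutual energy of $\mu^*-\mu^M$ and $\sigma_{\|x\|}-\mu_K/\mu_K(\mathbb R^d)$. By the Cauchy–Schwarz inequality, it tends to zero.

Put $f_M=f+\frac\alpha\gamma e_M$. Then $f_M\to f$ pointwise. By (2.3),
$$f_M=\text{const}+\lambda^b\,G*\Big(\sum_{j<K}\omega_j+\sum_{j=K}^Mc_j\omega_j\Big),$$
so $f_M''$ takes at most $M$ alternating values.

We also have $\int f_M\,d\mu_j=\int f\,d\mu_j\ge0$ for $K\le j\le M$. The linear system determining $(c_j,C_M)$ is invertible, by strict positive definiteness. So an arbitrarily small change of these coefficients makes all the integrals positive, and we can preserve the convergence $f_M\to f$. Hence there are points $y_j^M\in J_j$ with $\epsilon_jf_M(y_j^M)>0$.

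Along a subsequence, $y_K^M$ is a fixed point of $\operatorname{supp}\omega_K$, which we take as $y_K$. To the right of $y_K$ we found $K+1$ points at which $f'$ alternately rises and falls. Using difference quotients near these points, we obtain the same pattern for $f_M'$ when $M$ is large.

The intervals $(y^M_{j+1},y^M_j)$, for $K\le j<M$, continue the pattern with $M-K$ more points. Counting infinity as well, we conclude that $f_M''$ takes $M+1$ alternating values. This contradiction proves (★).

We now apply (★). The point $t^+$ is a positive atom of $\omega$, say in $J_k$, and $\omega=0$ on $(t_n,t^+)$. Take $y_k=t^+$. The point $t_n$ lies in both supports, so it is a double zero of $f$.

If $\omega(\{t_n\})\ge0$, we may include $t_n$ in $J_k$. Then any $y_{k+1}$ lies to the left of $t_n$, contrary to (★). So $\omega(\{t_n\})<0$ and $t_n\in J_{k+1}$. This is the first assertion.

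Suppose that $\tilde p((t_{n+1},t_n))=0$, so that $\omega$ vanishes on this interval. By (★), the block $J_{k+1}$ cannot be extended to a point on the left of $t_n$ where $f\le0$. Hence $f>0$ on $(t_{n+1},t_n)$. Since $f(t_{n+1})\le0$, we must also have $\omega(\{t_{n+1}\})>0$.

So $t_{n+1}$ lies in both supports and is a double zero of $f$ in $J_{k+2}$. Extend $J_{k+2}$ to a point $y_{k+2}\in(t_{n+1},t_n)$. This contradicts (★) for the index $k+2$. ∎

### 2.4. Lattice steady states

In this subsection $m$ is fixed, and $(a,b)$ ranges over the convex set $\{0<b<1,\ a+b>0\}$. Let $G_T(t)=\sum_nG(t+nT)$, so that $F(T)=G_T'(0)$.

**Lemma 2.5.** *There is a continuous function $\theta(T;a,b)$ with the following properties.*

1. *$G_T$ attains its maximum exactly on $\theta+T\mathbb Z$, and $\theta$ tends to the maximizer of $G$ as $T\to\infty$.*
2. *$\theta$ is strictly decreasing in $a$ and in $b$.*
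3. *If $\theta(T)>0$, then $F(T)>0$. If $F(T)>0$ for all $T$, then $\theta(T)>0$ for all $T$.*

*Proof.* For any constant $c$, the function $G_T-c$ has at most two zeros on $\mathbb R/T\mathbb Z$, counted with multiplicity. Otherwise, apply Rolle's theorem with each of the operators $1+\partial_t/\kappa$, except those for the two nodes $b$ and $b-1$. The periodization of $E_b*E_{b-1}$ would then take the value $c$ at three distinct points of the circle. But it is strictly convex on $(0,T)$.

So $G_T$ has exactly two critical points per period, a maximum and a minimum, and both are nondegenerate. They depend smoothly on the parameters. Let $\theta$ be the branch of maximizers normalized as in (1), and let $\theta_-\in(\theta-T,\theta)$ be the preceding minimizer.

From (2.6),
$$\partial_\kappa G_T'=\kappa^{-1}G_T'-(G_T-E_\kappa*G_T).$$
This is negative at a maximum and positive at a minimum. By implicit differentiation, $\theta$ and $\theta_-$ are strictly decreasing in each $\kappa$, hence in $a$ and in $b$.

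For large $T$ the minimizers lie outside any fixed compact set, because $G_T\ge G$ and $\min G_T\le1/T$. So $\theta_-<0<\theta_-+T$ for large $T$. If $F>0$ everywhere, it follows that $\theta_-<0<\theta$ for large $T$. By continuity this holds for all $T$, since $0$ is never a critical point.

By (2.2) and Lemma A.1(iv), this applies whenever $a+2b\le1$. Monotonicity in $a$ then gives $\theta_-<0$ for all parameters. So if $\theta(T)>0$, the point $0$ lies in $(\theta_-,\theta)$, where $G_T'>0$. ∎

### 2.5. Proof of Theorem 1.1

Lemma 2.3 gives the form of $\mu_{\rm eq}$, with $R_n=e^{t_n/2}$ and $M_n$ proportional to $e^{(a+b)t_n}p_n$.

Suppose that $T_{n-1}>T_n$, which is true for $n=1$. Apply Lemma 2.4 to the translate of $p$ by $T_n$, with $t^+=t_n+T_n$. It gives $p_{n+1}<p_n$ and $T_{n+1}<T_n$. By induction both sequences decrease strictly, with limits $p_\infty$ and $T_\infty$.

If $T_\infty>0$, the translates of $p$ by $-t_n$ converge to $p_\infty\sum_j\delta_{jT_\infty}$. In the limit, $u(0)=u'(0)=0$. Thus
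$$T_\infty>0\quad\Longrightarrow\quad p_\infty>0\ \text{ and }\ F(T_\infty)=0.\tag{2.7}$$

*Part 1.* Since $b<b_0$, we have $\theta(T)>0$ for large $T$. By Lemma 2.5, $F$ has a zero if and only if $\theta(T)\le0$ for some $T$. In that case the largest zero $T_*$ of $F$ is also the largest zero of $\theta$. So $G_{T_*}$ is maximal at $0$, and $G_{T_*}(0)^{-1}\sum_j\delta_{jT_*}$ is a steady state.

Translate this lattice so that it contains $t_n$. Lemma 2.4 shows that $T_{n-1}>T_*$ implies $T_n>T_*$. Hence $T_\infty\ge T_*$, and (2.7) gives $T_\infty=T_*$. The assertions follow, with $q_*=e^{-T_*/2}$.

*Part 2.* If $F$ has no zero, then $T_\infty=0$ by (2.7). If we had $t_\infty=-\infty$, the Lipschitz function $u$ would tend to zero at $-\infty$. By Lemma B.1 the support would then contain a half-line, which is a contradiction. So $R_\infty>0$.

*Part 3.* Let $\mathcal B$ be the set of $b\in(\max\{0,-a\},b_0)$ for which $\theta(T)\le0$ for some $T$. By Lemma 2.5(2), if $\mathcal B$ contains $b$, it contains $[b,b_0)$.

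It is also relatively closed, because the zeros of $F$ stay in a compact subset of $(0,\infty)$, locally uniformly in $b$. For large $T$ this follows from $F(T)\to G'(0)>0$. For small $T$ it follows from (2.2), since the argument of $\widehat G(\xi)$ exceeds $-\pi$ by Lemma A.1(iv) and tends to $-\pi$ as $\xi\to\infty$ by (2.6).

We take $\alpha^*_{s,d}=2\inf(\mathcal B\cup\{b_0\})$. ∎

### 2.6. Proof of Theorem 1.2

If $\alpha_{s,d}<1$, then $\alpha^*_{s,d}<\alpha_{s,d}$ by Theorem 1.3(b).

Now suppose that $b_0\ge\frac12$. We show that $F>0$ everywhere when $b=b_0$. Lemma 2.5 then gives $\theta>0$ for all $b\le b_0$, so $\mathcal B$ is empty.

For integer $m$ we have
$$\frac1{\alpha_{s,d}}=\frac1a\Big(\prod_{j=m}^{2m-2}\Big(1+\frac aj\Big)-1\Big).\tag{2.8}$$
This is strictly increasing in $a>-1$, and equals $\frac{3(m-1)}{2(m+1)}$ at $a=2$. So if $m\ge5$, our hypothesis forces $a\le2$. In all cases, therefore,
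$$m\le4\qquad\text{or}\qquad a+2b_0<4.\tag{2.9}$$

When the nodes are distinct, write $\widehat G(\xi)=\sum_\kappa r_\kappa/(\kappa+i\xi)$ and put $\eta(\tau)=\sum_\kappa r_\kappa e^{-\tau\kappa^2}$. Then
$$-\operatorname{Im}\widehat G(\xi)=\xi\int_0^\infty e^{-\tau\xi^2}\eta(\tau)\,d\tau.\tag{2.10}$$
The function $\eta$ is $-\prod\kappa$ times the divided difference of $x\mapsto e^{-\tau x^2}$ at the $2m$ nodes. This description extends $\eta$ and (2.10) continuously to repeated nodes. It also shows that $\eta$ has a zero of order $m$ at $0$, with
$$\eta^{(m)}(0)=m(a+2b)\prod|\kappa|>0 .$$

*We claim that $\eta$ changes sign at most once on $(0,\infty)$.* By continuity, we may increase $a$ and $b$ slightly, so that $b>\frac12$, the moduli $|\kappa|$ are distinct, and (2.9) still holds for $(a,b)$.

List the nodes by increasing modulus. Form a path starting at height $0$, which steps up at each negative node and down at each positive node. The signs of the $r_\kappa$ alternate along the real line. So the $k$th and $(k+1)$th coefficients in our list have opposite signs, unless $k$ is even and the path turns there. The number of sign changes in the list is therefore $m$ plus the number of times the path passes through an even height.

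Let $\kappa_1<\dots<\kappa_{m+1}$ be the positive nodes. The negative nodes have moduli $i-b$, for $1\le i\le m-1$. We check three properties.

- We have $\kappa_{i+2}=a+b+i>i-b$, so the height is at least $-2$.
- By (2.9), $\kappa_{i-2}<i-b$ for $3\le i\le m-1$, so the height is at most $2$.
- If $a>0$, then $\kappa_i-(i-b)$ equals $2b-1>0$ for $i=1$, and equals $a+2b-2$ for all $i\ge2$. If $a<0$, it is negative for all $i\ge2$. So the path never passes from negative to positive heights.

Hence the path passes through an even height at most once, and there are at most $m+1$ sign changes. By Descartes' rule for exponential sums, $\eta$ has at most $m+1$ real zeros, counted with multiplicity. Of these, $m$ are at the origin, which proves the claim.

Return to the original $a$ and to $b=b_0$. By (2.2) and (2.10),
$$F(T)=\frac1\pi\int_0^\infty\frac{\eta(\tau)}{\tau^{3/2}}\,\Theta\Big(\frac{4\pi^2\tau}{T^2}\Big)d\tau,\qquad 0=G'(0)=\frac1{4\sqrt\pi}\int_0^\infty\frac{\eta(\tau)}{\tau^{3/2}}\,d\tau,$$
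where, by Poisson summation,
$$\Theta(y)=y^{3/2}\sum_{n\ge1}n^2e^{-yn^2}=\frac{\sqrt\pi}4\sum_{k\in\mathbb Z}\Big(1-\frac{2\pi^2k^2}y\Big)e^{-\pi^2k^2/y}.$$
The first series decreases term by term for $y\ge\frac32$, and the second for $y\le\frac32$. So $\Theta$ is strictly decreasing.

The function $\eta$ changes sign once, from positive to negative, at some $\tau_0$. Subtracting $\Theta(4\pi^2\tau_0/T^2)$ from $\Theta$ in the first integral shows that $F(T)>0$. This proves the first assertion.

For the limit, Theorem 1.3(a) gives $\alpha^*_{s,d}\ge\max\{0,2-s/2\}$ when $s\ge3$. Conversely, let $0<b<1$ satisfy $a+2b>2$. Choose $a'\le a$ with $2<a'+2b<4$.

For the parameters $(a',b)$, the transform $\widehat G(\xi)$ converges as $m\to\infty$ to a positive multiple of $\Gamma(1-z)\Gamma(a'+z)/z$, where $z=b+i\xi$. It is dominated in modulus by the transform for $m=3$. By Stirling's formula, the argument of the limit tends to $\frac\pi2(a'+2b-2)\in(0,\pi)$ as $\xi\to\infty$.

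So (2.2) gives $F(T)<0$ for some fixed small $T$ and all large $m$. By Lemma 2.5, $\theta(T;a,b)\le\theta(T;a',b)\le0$. Hence $\alpha^*_{s,d}\le2b$ for all large $d$. ∎

## Appendix A. Properties of the kernel

Euler's integral, applied to the hypergeometric formulas for the derivative of the potential of a sphere [5, Section 2.1], gives $w(0)=0$ and
$$w'(\lambda)=\frac1{2\mathrm B(a+1,m-1)}\int_0^1(1-\lambda y)_+^{m-2}\,y^a(1-y)^{m-1}\,dy.\tag{A.1}$$
Here $\mathrm B$ is the beta function. This formula defines $w$ for all real $a>-1$ and $m>2$.

**Lemma A.1.** *Let $\max\{0,-a\}<b<1$.*

(i) *The function $w'$ is positive and decreasing, and $\log w'(e^t)$ is concave. The ratio $\lambda w'(\lambda)/w(\lambda)$ decreases strictly from $1$ to $\max\{0,-a\}$.*

(ii) *We have*
$$\frac{w'(1)}{w(1)}=b_0,\qquad \frac{w'(0)}{w(1)}=\frac{(m-1)(a+2b_0)}{a+m},\qquad \rho=-\frac{w''(1)}{w'(1)}=\frac{(a+1)(m-2)}{2m-3}>1-b_0 .$$

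(iii) *Formula (2.1) holds.*

(iv) *For $\xi>0$, the continuous argument of $\widehat G(\xi)$ exceeds $-\pi$. It is negative if $a+2b\le1$, or if $a+2b\le2$ and $b\le\frac12$.*

*Proof.* Up to a constant, $g(t)=e^tw'(e^t)$ is the convolution of the log-concave functions $e^t(1-e^t)_+^{m-2}$ and $e^{-at}(1-e^{-t})_+^{m-1}$. So $g$ is log-concave [11]. It is not log-linear on any left half-line, since $g'/g<1$ and $g'/g\to1$ at $-\infty$. Hence
$$\frac{w(e^t)}{g(t)}=\int_0^\infty\frac{g(t-\tau)}{g(t)}\,d\tau$$
is strictly increasing, and $g(t)/w(e^t)>g'(t)/g(t)$. The limits in (i) follow from $w'(0)>0$ and $w'(\lambda)\sim\frac12\lambda^{-a-1}$ at infinity.

The values of $w'(0)$, $w'(1)=c_{s,d}/4$ and $w''(1)$ are beta integrals. Also $w(1)=(1-c_{s,d})/s$ by [5, Section 2.2]. This gives the identities in (ii), and the inequality is the one just proved, at $t=0$. In [5], $\alpha_{s,d}$ is defined as the larger of $2w'(1)/w(1)$ and $2-2\rho$, so this also justifies the formula in Section 1.1.

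By (A.1), $\int_0^\infty w'(\lambda)\lambda^{-z}d\lambda$ is a constant multiple of $\mathrm B(1-z,m-1)\,\mathrm B(a+z,m)$. Integration by parts gives (iii).

For (iv), let $\phi(y)=\arctan(\xi/y)$, which is decreasing and convex for $y>0$. Then $\Delta(y)=\phi(y-b)-\phi(y+a+b)$ is positive and decreasing for $y\ge1$. The product formula for $\Gamma$ gives
$$\arg\widehat G(\xi)=-\phi(b)-\phi(a+b)+\sum_{j\ge0}\big(\Delta(j+1)-\Delta(j+m)\big)>-\pi .$$
Dropping the terms $\Delta(j+m)$, we obtain
$$\arg\widehat G(\xi)<-\phi(b)+\sum_{j\ge0}\big(\phi(j+1-b)-\phi(j+a+b)\big).$$
If $a+2b\le1$, every term of the sum is nonpositive. If $a+2b\le2$, shifting the index shows that the sum is at most $\phi(1-b)$. This is at most $\phi(b)$ when $b\le\frac12$. ∎

## Appendix B. A vanishing lemma

**Lemma B.1.** *Let $m>2$ be real. If a steady state $p$ satisfies $u(t)\to0$ as $t\to-\infty$, then $\operatorname{supp}p$ contains a left half-line.*

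*Proof.* Let $\mathcal A$ be the Fourier multiplier with symbol $1/\widehat G$, so that $\mathcal Au=1-p$. The asymptotics of gamma quotients and Cauchy's estimates give
$$|\partial_\xi^j(1/\widehat G)|\le C_j\langle\xi\rangle^{2m-j},\qquad \operatorname{Re}(1/\widehat G)\le C-c\langle\xi\rangle^{2m},$$
where $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Away from the origin, the convolution kernel of $\mathcal A$ is therefore $O(|t|^{-n})$ for any integer $n>2m+1$. By (2.1), $u$ is uniformly bounded in $H^{m+1}$ on unit intervals.

Fix $t_*$ and let $I_k=\{|t-t_*|\le1+2^{-k}\}$. Choose smooth functions $0\le\chi_k\le1$, supported in $I_k$ and equal to $1$ within distance $2^{-k-2}$ of $I_{k+1}$, with $|\chi_k^{(j)}|\le C_j2^{jk}$. Put
$$u_k=\chi_ku,\qquad \mathcal E_k=\int\chi_k^2u+\|u_k\|_{H^m}^2 .$$
Then $\|u_{k+1}\|_{L^1}\le\mathcal E_k$. By interpolation, $\mathcal E_0$ and $\mathcal E_1$ tend to zero as $t_*\to-\infty$. Below, $Q>1$ is a large constant independent of $k$ and $t_*$.

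Since $u=0$ on $\operatorname{supp}p$, for $k\ge2$ we have
$$\int\chi_k^2u=\langle\mathcal Au_k,u_k\rangle+\langle[\chi_k,\mathcal A]u_{k-1},u_k\rangle+\big\langle\mathcal A\big((1-\chi_{k-1})u\big),\chi_k^2u\big\rangle.\tag{B.1}$$
The first term is at most $C\|u_k\|_{L^2}^2-c\|u_k\|_{H^m}^2$.

For the second, the symbol bounds give
$$|1/\widehat G(\xi)-1/\widehat G(\xi')|\le C\langle\xi-\xi'\rangle^{m+1}\langle\xi\rangle^m\langle\xi'\rangle^{m-1}.$$
So the commutator maps $H^{m-1}$ to $H^{-m}$ with norm at most $Q^k$.

For the third, write $1-\chi_{k-1}=(1-\chi_1)+\sum_{j=2}^{k-1}(\chi_{j-1}-\chi_j)$. The kernel bound gives, on $I_k$,
$$\big|\mathcal A\big((1-\chi_{k-1})u\big)\big|\le\delta+\sum_{j=0}^{k-3}Q^{j+1}\mathcal E_j,\tag{B.2}$$
where $\delta\to0$ as $t_*\to-\infty$.

As long as the right side of (B.2) is at most $\frac12$, the third term of (B.1) can be absorbed on the left. We also use
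$$\|v\|_{H^{m-1}}\le C\|v\|_{L^1}^\vartheta\|v\|_{H^m}^{1-\vartheta},\qquad\vartheta=\frac1{m+1}.$$
After enlarging $Q$, we obtain
$$\mathcal E_k\le Q^k(\mathcal E_{k-1}+\mathcal E_{k-2})^{1+\vartheta}.$$

Fix a small $\varepsilon>0$ and take $t_*$ sufficiently negative. Induction then gives $\mathcal E_k\le\varepsilon(2Q)^{-k/\vartheta}$ for all $k$, and the right side of (B.2) stays below $\frac12$. Hence $u=0$ on $[t_*-1,t_*+1]$.

So $u$ vanishes on a left half-line. There, $p$ has density $1-\mathcal Au$, which tends to $1$ at $-\infty$ by the kernel bound. ∎
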